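\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Add}{\operatorname{Add}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Automatic Models of Uncountably Categorical Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which models of an uncountably categorical theory can be presented by finite automata. Semukhin and Stephan showed that if $\mathrm{LOGSPACE}=\mathrm P$, then some such theory has all of its countable models automatic except the prime one. We remove the hypothesis. We construct a strongly minimal theory of one permutation such that: 1)~every countable model other than the prime model is automatic; 2)~no infinite substructure of the prime model is automatic. There is also a theory of undirected graphs of degree two whose automatic models are exactly its countable non-prime models.
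\end{abstract}

\maketitle

\section{Introduction}

A basic question of effective model theory is whether the existence of one effective model of a theory forces other models of that theory to be effective. This paper considers the question for presentations by finite automata. A structure is {\bf automatic} if, up to isomorphism, its domain is a regular language and its relations are recognised by automata that read their arguments synchronously. Every first order definable relation in such a presentation is again regular, and the theory of the structure is decidable \cite{Hod82}, \cite{KhN95}.

The classical test case is that of a complete theory $T$ which is {\bf uncountably categorical}, that is, which has exactly one model of each uncountable cardinality. Suppose that $T$ has more than one countable model. Baldwin and Lachlan \cite{BL71} proved that its countable models form an elementary chain
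\[
\C^0\prec \C^1\prec \C^2\prec\cdots\prec \C^\omega .
\]
The first is the {\bf prime} model, which embeds elementarily in every model of $T$, and the last is saturated. The {\bf automatic spectrum} of $T$ is the set of $n\le\omega$ for which $\C^n$ is automatic.

The analogous spectrum of computable models has a long history. Goncharov \cite{Gon78} found a theory for which only the prime model is computable. Khoussainov, Nies and Shore \cite{KhNS97} found one for which every countable model except the prime model is computable. These examples have undecidable theories. Indeed, Harrington \cite{Har74} and Khisamiev \cite{Khi74} showed that every countable model of a decidable uncountably categorical theory is decidable. Hence, as soon as $T$ has one automatic model, undecidability cannot prevent its other models from being automatic.

Khoussainov and Nerode \cite{KhN08} raised the corresponding questions about automatic models. Semukhin and Stephan \cite{SS13}, whose work is the closest to ours, answered several of them. They realised the automatic spectrum $\{0\}$. They also constructed a complete theory with countably many countable models whose saturated model is automatic and whose prime model is not. Among uncountably categorical theories they obtained the spectrum $\{1,2,\ldots,\omega\}$, but under the hypothesis $\mathrm{LOGSPACE}=\mathrm P$, which is generally believed to be false. To our knowledge, it has remained open whether this spectrum really occurs. We show that it does. Recall that a theory is {\bf strongly minimal} if every definable subset of each of its models is finite or cofinite.

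\begin{theorem}\label{thm:Main}
There is a strongly minimal, uncountably categorical theory of one permutation whose automatic spectrum is $\{1,2,\ldots,\omega\}$. No infinite substructure of its prime model is automatic.
\end{theorem}

The prime model consists of finite cycles whose lengths form a very sparse set $A$. The other countable models contain copies of the successor structure on $\Z$ as well. Section~\ref{s:Cycles} shows that one such copy is enough to make a wide range of sets of cycle lengths automatically presentable.

\begin{theorem}\label{thm:Cycles}
Let $A\subseteq\{2,3,\ldots\}$ be infinite, and suppose that $\{1^k:k\in A\}$ is decidable in linear space. Let $1\le n\le\omega$. Then the permutation whose orbits are two cycles of each length in $A$ and $n$ infinite orbits is automatic.
\end{theorem}

In Section~\ref{s:Prime} we choose $A$ by diagonalisation, so that no automatic permutation can place very short words on long cycles with lengths in $A$. A presentation of the prime model would then have too few short words for its domain to be regular.

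The difficulty is to fit this diagonalisation into the linear space allowed by Theorem~\ref{thm:Cycles}. Direct simulation of $t$ applications of an automatic function takes space $ct$, as does the crossing sequence method of Hopcroft and Ullman \cite{HU68}. The constant $c$ depends on the automaton, and we must treat all automata with a single machine. Section~\ref{s:Space} therefore gives a simulation in space $o(t)$.

The main tool there is the tree evaluation method of Cook and Mertz \cite{CM24}, viewed as polynomial interpolation in the manner of Goldreich \cite{Gol24}. Williams \cite{Wil25} used that method to simulate time $\tau$ in space $O(\sqrt{\tau\log\tau})$. Our computations take time of order $t^2$, so his bound does not suffice. We obtain the extra saving by nesting two interpolations, in such a way that the expensive one is rarely on the recursion stack.

\section{Preliminaries}\label{s:Prelim}

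Let $\Sigma$ be a finite alphabet, let $\diamond\notin\Sigma$, and put $\Sigma_\diamond=\Sigma\cup\{\diamond\}$. To read a tuple of words, an automaton pads them on the right with $\diamond$ to a common length and scans them in parallel. A relation accepted in this way is {\bf regular}. A partial function is {\bf automatic} if its graph is regular.

We use the following standard facts; see \cite{KhN95}, \cite{Rub04}. Relations that are first order definable from regular relations are regular. The length-lexicographic order on $\Sigma^\star$ is regular. The disjoint union of two automatic structures is automatic, and so is the disjoint union of countably many copies of one automatic structure.

A {\bf padded automaton} for a partial function $f$ is a deterministic automaton over $\Sigma_\diamond\times\Sigma_\diamond$ that accepts exactly the pairs $(w\diamond^i,f(w)\diamond^j)$ whose components have equal length. Every automatic function has one. The {\bf size} of an automaton over $\Sigma_\diamond\times\Sigma_\diamond$ is the larger of $|\Sigma_\diamond|$ and its number of states.

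\begin{lemma}[\cite{KhN95}]\label{lm:growth}
If $f$ has a padded automaton of size $q$, then $|f(w)|\le |w|+q$ whenever $f(w)$ is defined.
\end{lemma}

\begin{proof}
Otherwise a state repeats while the automaton reads the part of $f(w)$ beyond the end of $w$. Pumping gives a second value for $f(w)$.
\end{proof}

Each orbit of a permutation is either a finite {\bf cycle} or a {\bf line}, that is, a copy of $\Z$ with the successor function.

\begin{definition}
Let $A\subseteq\{2,3,\ldots\}$ be infinite. The theory $T_A$ says that $f$ is a permutation with exactly two cycles of length $k$ for each $k\in A$, and none of length $k$ for $k\notin A$. For $n\le\omega$, we write $\C_A^n$ for its model with $n$ lines.
\end{definition}

\begin{proposition}\label{ppn:theory}
The theory $T_A$ is complete, uncountably categorical and strongly minimal. Its countable models are the $\C_A^n$, and $\C_A^0$ is prime.
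\end{proposition}

\begin{proof}
All models are infinite, and a model is determined by its number of lines. This gives the list of countable models and uncountable categoricity. Completeness follows from the \L o\'s--Vaught test. The prime model embeds in $\C_A^0$, so it has no lines.

Consider a formula $\varphi(x)$ with parameters in an $\aleph_1$-saturated model. If it defines an infinite set, then that set is uncountable, and so contains a point of a line on which no parameter lies. Any two such points are related by an automorphism that fixes the parameters. Hence $\varphi$ and $\neg\varphi$ cannot both define infinite sets.
\end{proof}

All Turing machines below are deterministic, and logarithms are to base $2$.

\section{Automatic permutations with prescribed cycles}\label{s:Cycles}

We first build a partial injection that has the desired cycles together with many unwanted finite paths. We then join all the paths into one line.

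Making a computation reversible, so that its unwanted configurations form chains whose isomorphism type can be controlled, is a technique used for automatic structures by Khoussainov and Minnes \cite{KhM09}; see also \cite{KhNRS07}. The traversal of each path forwards and then backwards comes from reversible computation \cite{Ben73}, \cite{LMT00}.

\begin{lemma}\label{lm:thread}
Let $g$ be an automatic, length-preserving partial injection from a regular set $V$ to itself. Suppose that infinitely many elements of $V$ lie outside the range of $g$. Then there is an automatic permutation whose orbits are two copies of each cycle of $g$ and exactly one line.
\end{lemma}

\begin{proof}
Since $g$ preserves length, its graph is a disjoint union of cycles and finite paths, where a path may consist of a single point. The first points of the paths form an infinite regular set. List them in length-lexicographic order as $v_0,v_1,\ldots$. The map $v_i\mapsto v_{i+1}$ is definable from regular relations, and so it is automatic.

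Let $a$ be a new letter. On the set $(V\times\{+,-\})\cup\{a^i:i\ge1\}$ define
\begin{align*}
f(v,+)&=\begin{cases}(g(v),+)&\text{if $g(v)$ is defined},\\ (v,-)&\text{otherwise},\end{cases}\\
f(v,-)&=\begin{cases}(g^{-1}(v),-)&\text{if $v$ is in the range of $g$},\\ (v_{i+1},+)&\text{if $v=v_i$},\end{cases}
\end{align*}
together with $f(a^{i+1})=a^i$ and $f(a)=(v_0,+)$. This function is automatic.

Each cycle of $g$ gives one cycle with sign $+$ and one with sign $-$. Starting from $(v_i,+)$, the function $f$ runs to the end of the path that begins at $v_i$, returns along it with sign $-$, and passes to $(v_{i+1},+)$. Thus all the remaining points, including the $a^i$, form a single line.
\end{proof}

\noindent{\bf Theorem \ref{thm:Cycles}.} {\em If $A\subseteq\{2,3,\ldots\}$ is infinite and $\{1^k:k\in A\}$ is decidable in linear space, then $\C_A^n$ is automatic for $1\le n\le\omega$.}

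\begin{proof}
Since a line is automatic, it is enough to treat $n=1$.

By tape compression, $\{1^k:k\in A\}$ is accepted by a one-tape machine that uses exactly $k$ cells on input $1^k$ and has a non-halting initial state. Write its configurations as words over an alphabet $\Delta$, with one letter for each cell. The first and last letters carry distinct end flags, and the scanned letter carries the state.

If $c$ is not halting, let $c'$ be its successor. If $c$ is accepting, let $c'$ be the initial configuration of the same length. The map $c\mapsto c'$ is automatic and preserves length.

Let $\T$ be the regular set of words $T=c_1c_2\cdots c_r$, where the $c_i$ are configurations, $c_1$ is initial, $c_r$ is accepting, and $c_1,\ldots,c_{r-1}$ are not halting. The $c_i$ need not have the same length. The end flags determine the factorisation, so the map
\[
T\mapsto T'=c_1'c_2'\cdots c_r'
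\]
is automatic. Put $k(T)=|c_1|$. Let $\rot$ be the automatic function that moves the first letter of a word to its end. Since $\rot^{k(T)}(T)=c_2\cdots c_rc_1$, we have
\begin{equation}\label{eq:tableau}
\rot^{k(T)}(T)=T'\iff\text{$T$ is the accepting computation on $1^{k(T)}$.}
\end{equation}

Let $V$ be the set of triples $(T,S,i)$ with $T\in\T$, $S\in\Delta^{|T|}$ and $1\le i\le k(T)$. Code such a triple as one word of length $|T|$, by writing $T$ and $S$ on two tracks and marking position $i$. Then $V$ is regular. Define
\[
g(T,S,i)=\begin{cases}
(T,\rot(S),i+1)&\text{if $i<k(T)$},\\
(T,T,1)&\text{if $i=k(T)$ and $\rot(S)=T'$},
\end{cases}
\]
and leave $g$ undefined otherwise. This map is automatic and preserves length. It is injective because $\rot$ is. Every triple $(T,S,1)$ with $S\ne T$ lies outside its range.

A cycle of $g$ must use the second clause, so it contains some $(T,T,1)$. The first $k(T)$ points of the forward orbit of this triple are the $(T,\rot^{i-1}(T),i)$. The orbit therefore closes exactly when $\rot^{k(T)}(T)=T'$, and then it has length $k(T)$. By \eqref{eq:tableau}, the map $g$ has one cycle of each length in $A$ and no other cycles. Lemma~\ref{lm:thread} now gives an automatic presentation of $\C_A^1$.
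\end{proof}

\section{Iterating automatic functions in sublinear space}\label{s:Space}

Throughout this section $\ell=\lceil\log t\rceil$. All implied constants are absolute. In particular, they do not depend on the automaton.

\begin{proposition}\label{ppn:space}
There is a Turing machine with the following properties. Its input consists of binary integers $1\le k\le t$, a deterministic automaton $\M$ over $\Sigma_\diamond\times\Sigma_\diamond$ of size at most $\ell$, and a word $u\in\Sigma^\star$ of length at most $\ell$.
\begin{enumerate}
\item It always halts, and it uses space $O(t\log\ell/\sqrt\ell)$.
\item If $\M$ is a padded automaton for a function $f:D\to D$ and $u\in D$, then it accepts if and only if $f^k(u)=u$.
\end{enumerate}
\end{proposition}

Finitely many inputs can be handled by a table, so we assume that $t$ is large. We describe the algorithm under the hypothesis of (2). Its termination and its space bound will not use that hypothesis.

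\subsection{Dividing the computation}
Put
\[
b=\lceil\sqrt\ell\,\rceil,\qquad B=b\ell,\qquad m=\ell^4,\qquad
W=\left\lceil\frac{\ell(t+1)}{m}\right\rceil,\qquad \lambda=\lceil\log\ell\rceil .
\]
Thus $W=O(t/\ell^3)$. Let $H$ be the least multiple of $B$ with $H\ge t$. Letters and states are coded by $\lambda$ bits each.

For $0\le r\le H$, let $w_r$ be the word $f^{\min(r,k)}(u)$ padded to length $mW$. This length suffices by Lemma~\ref{lm:growth}. Let $\M_r=\M$ for $r\le k$. For $r>k$, let $\M_r$ be the two-state automaton for equality of words over $\Sigma_\diamond$. By adding unreachable states, we may assume that all these automata have the same set $Q$ of $\ell$ states. For $1\le r\le H$,
\begin{equation}\label{eq:unique}
\text{$w_r$ is the only $w\in\Sigma_\diamond^{mW}$ such that $\M_r$ accepts $(w_{r-1},w)$.}
\end{equation}

Divide the positions into $m$ consecutive {\bf strips} of width $W$. Let $y_{r,i}$ be the state of $\M_r$ after it has read the first $i$ strips of $(w_{r-1},w_r)$. Divide the {\bf steps} $r=1,\ldots,H$ into consecutive {\bf rounds} of $b$ steps. Divide the rounds into consecutive {\bf phases} of $\ell$ rounds.

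Suppose we are given an interval of steps $r_0<r\le r_1$, a word $z_{r_0}\in\Sigma_\diamond^W$, and a left and a right state for each step of the interval. A {\bf filling} of these data is a sequence of words $z_{r_0+1},\ldots,z_{r_1}\in\Sigma_\diamond^W$ such that reading $(z_{r-1},z_r)$ takes $\M_r$ from the left state of step $r$ to its right state.

We compute three kinds of bit vectors, which we call {\bf values}.
\begin{itemize}
\item $X(h,i)$ is the code of strip $i$ of $w_{hB}$.
\item $Y(s)$ is the code of all the states $y_{r,i}$ with $r$ in round $s$ and $0\le i\le m$.
\item $Z(s,i)$ is a matrix indexed by $Q^b\times Q^b$. Its entry at $(\bar q,\bar q')$ is $1$ if round $s$ has a filling that starts from strip $i$ of $w_{(s-1)b}$ and has left states $\bar q$ and right states $\bar q'$. Otherwise the entry is $0$.
\end{itemize}

Fix a prime $p$ with $t<p\le2t$, and regard bits as elements of $\F_p$. Put $d_X=W\lambda$ and $d_Y=(m+1)B\lambda$. Since $t$ is large, each of $d_X$, $d_Y$ and $m$ is less than $p-1$.

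\begin{lemma}\label{lm:polys}
The values satisfy the following recurrences over $\F_p$.
\begin{enumerate}
\item $Y(s)=P_s(Z(s,1),\ldots,Z(s,m))$, where $P_s$ is a polynomial map of degree at most $m$.
\item Let $v$ be $X(h+1,i)$, or $Z(s,i)$ with $s$ in phase $h+1$. Let $\bar Y$ list the values $Y(s')$ for all rounds $s'$ of that phase in the first case, and for its rounds $s'<s$ in the second. Then $v=F_v(X(h,i),\bar Y)$, where $F_v$ is a polynomial map of degree at most $d_X$ in its first argument and at most $d_Y$ in its second.
\end{enumerate}
Any coordinate of these maps can be evaluated at any point over $\F_p$ in space $O(BW\lambda+\ell^{O(1)})$.
\end{lemma}

\begin{proof}
(1) Consider the tuples $(\bar q_0,\ldots,\bar q_m)\in(Q^b)^{m+1}$ in which $\bar q_0$ lists the initial states of the automata of round $s$, and $\bar q_m$ consists of accepting states of those automata. Suppose that
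\begin{equation}\label{eq:product}
\prod_{i=1}^m Z(s,i)[\bar q_{i-1},\bar q_i]
\end{equation}
equals $1$. Placing the $m$ fillings side by side gives a sequence of accepted pairs that starts from $w_{(s-1)b}$. By \eqref{eq:unique}, its words are the $w_r$. The automata are deterministic, so the tuple consists of the states $y_{r,i}$. Conversely, that tuple does make the product equal to $1$.

Each bit of $Y(s)$ is therefore the sum of \eqref{eq:product} over the tuples whose code has a $1$ in the corresponding place. This is a polynomial of degree at most $m$. Enumerating the tuples evaluates it in space $\ell^{O(1)}$.

(2) Consider a filling that starts from strip $i$ of $w_{hB}$ and has left states $y_{r,i-1}$ and right states $y_{r,i}$. Suppose that $z_{r-1}$ is strip $i$ of $w_{r-1}$. Replace strip $i$ of $w_r$ by $z_r$. The resulting word is accepted together with $w_{r-1}$, so by \eqref{eq:unique} it equals $w_r$. By induction, the filling consists of the $i$th strips of the $w_r$.

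Hence a bit of $X(h+1,i)$ is $1$ exactly when the data coded by $X(h,i)$ and $\bar Y$ have a filling whose last word has that bit equal to $1$. Likewise, $Z(s,i)[\bar q,\bar q']=1$ exactly when these data, extended by $\bar q$ and $\bar q'$ in round $s$, have a filling.

These conditions define Boolean functions $\Phi$ on all bit vectors of the appropriate length, if we assign $0$ to vectors that are not codes. Exhaustive search through the fillings computes $\Phi$ in the stated space. For the coordinates of $F_v$, take the multilinear extensions
\[
\sum_{z}\Phi(z)\prod_j\bigl(z_jx_j+(1-z_j)(1-x_j)\bigr),
\]
where $z$ ranges over bit vectors. They have the required degrees. Enumerating $z$ takes at most $d_X+d_Y$ further bits.
\end{proof}

\subsection{Evaluating the recurrences}
If $\psi$ is a polynomial in one variable of degree at most $d$, then its $(d+1)$st finite difference vanishes. Thus
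\begin{equation}\label{eq:interp}
\psi(0)=\sum_{a=1}^{d+1}\gamma_{d,a}\psi(a),\qquad
\gamma_{d,a}=(-1)^{a-1}\binom{d+1}{a}.
\end{equation}
For $d<p-1$, each $a$ in this sum is invertible in $\F_p$, and $\gamma_{d,a}$ can be computed modulo $p$ in space $O(\ell)$.

The algorithm has four {\bf registers}, which are shared by all levels of its recursion.
\begin{itemize}
\item The registers $\xi_1$ and $\xi_2$ each hold $d_X$ elements of $\F_p$.
\item The register $\eta$ holds $d_Y$ elements, with one slot for each $Y$-value of a phase.
\item The register $\zeta$ has one slot for each of the $m$ matrices of a round.
\end{itemize}
The {\bf target} of a $Y$-value or a $Z$-value is its slot. The target of an $X$-value is one of $\xi_1,\xi_2$, as specified by the caller.

For each value $v$ and sign $\varepsilon=\pm1$ we define a procedure $\Add(v,\varepsilon)$. The procedure for $X(0,i)$ reads that value from the input and adds $\varepsilon X(0,i)$ to the target.

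For $v=Y(s)$, do the following for $a=1,\ldots,m+1$.
\begin{enumerate}
\item Multiply $\zeta$ by $a$, and call $\Add(Z(s,i),1)$ for each $i$.
\item Add $\varepsilon\gamma_{m,a}P_s(\zeta)$ to the target.
\item Call $\Add(Z(s,i),-1)$ for each $i$, and divide $\zeta$ by $a$.
\end{enumerate}

For $v=F_v(X(h,i),\bar Y)$, let $\xi$ be one of $\xi_1,\xi_2$ that is not the target of $v$. Do the following for $a=1,\ldots,d_Y+1$.
\begin{enumerate}
\item Multiply $\eta$ by $a$, and call $\Add(Y(s'),1)$ for each $Y(s')$ in $\bar Y$.
\item For $a'=1,\ldots,d_X+1$:
\begin{enumerate}
\item multiply $\xi$ by $a'$, and call $\Add(X(h,i),1)$ with target $\xi$;
\item add $\varepsilon\gamma_{d_Y,a}\gamma_{d_X,a'}F_v(\xi,\eta)$ to the target of $v$;
\item call $\Add(X(h,i),-1)$ with target $\xi$, and divide $\xi$ by $a'$.
\end{enumerate}
\item Call $\Add(Y(s'),-1)$ for each $Y(s')$ in $\bar Y$, and divide $\eta$ by $a$.
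\end{enumerate}
Here $F_v$ ignores the slots of $\eta$ that do not correspond to members of $\bar Y$. Additions to a target are made one coordinate at a time.

\begin{lemma}\label{lm:correct}
Whatever the registers contain, $\Add(v,\varepsilon)$ adds $\varepsilon v$ to its target and restores every other register entry.
\end{lemma}

\begin{proof}
We use induction along the recurrences. In each procedure the target is disjoint from the registers on which the polynomial map is evaluated. By the inductive hypothesis, each pass through a loop restores those registers.

Write $\zeta^0$, $\xi^0$ and $\eta^0$ for their initial contents. The first procedure adds
\[
\varepsilon\sum_a\gamma_{m,a}P_s\bigl(a\zeta^0+(Z(s,i))_i\bigr)
\]
to its target. By \eqref{eq:interp} and Lemma~\ref{lm:polys}, this is $\varepsilon Y(s)$. The second procedure adds
\[
\varepsilon\sum_{a,a'}\gamma_{d_Y,a}\gamma_{d_X,a'}
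F_v\bigl(a'\xi^0+X(h,i),\,a\eta^0+\bar Y\bigr).
\]
Applying \eqref{eq:interp} first in $a'$ and then in $a$ shows that this is $\varepsilon v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppn:space}]
For each strip $i$ in turn, clear the registers, call $\Add(X(H/B,i),1)$, and compare the result with $X(0,i)$. Accept if they agree for every $i$. By Lemma~\ref{lm:correct}, this tests whether $w_H=w_0$, that is, whether $f^k(u)=u$. It remains to bound the space.

The registers occupy
\[
O\bigl((W\lambda+d_Y+m\ell^{2b})\ell\bigr)=O(t\lambda/\ell^2)
\]
bits, because $\ell^{2b}=t^{o(1)}$. Evaluating a polynomial involves no recursive call. Hence one scratch area, of size $O(BW\lambda+\ell^{O(1)})=O(t\lambda/\ell^{3/2})$, serves all levels.

Now consider the stack. Associate the step number $hB$ with $X(h,i)$, and the step number $sb$ with $Y(s)$ and $Z(s,i)$. We keep the step number of the active call in one global variable. A recursive call lowers it by at most $B$, so the caller need only store the difference.

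A suspended call also stores its kind, strip, sign and target, its place in the program, the counter $a$, and its place in the list of calls to be made. All this takes $O(\lambda)$ bits. The counter $a'$ takes $O(\ell)$ bits, but it is stored only by a call that is waiting for an $X$-value. This is why the loop over $a'$ is the inner one.

Along any chain of nested calls, the round numbers of the $Y$-values strictly decrease, and so do the phase numbers of the $X$-values. Every $Z$-value is called directly by a $Y$-value. The chain therefore contains at most $2H/b$ calls for $Y$-values and $Z$-values, and at most $H/B+1$ calls for $X$-values. Hence the stack occupies
\[
O\left(\frac{H\lambda}{b}+\frac{H\ell}{B}\right)=O\left(\frac{t\log\ell}{\sqrt\ell}\right)
\]
bits. The loops, the pattern of calls and the polynomial maps are defined for every input. So the machine halts within this space even if $\M$ does not recognise a function.
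\end{proof}

\section{A prime model with no automatic presentation}\label{s:Prime}

Define $n_0=4$, $K_j=2^{n_j^4}$ and $n_{j+1}=K_j^2$. A {\bf $j$-candidate} is a pair $(\M,u)$, where $\M$ is a deterministic automaton over some $\Sigma_\diamond\times\Sigma_\diamond$ of size at most $n_j$, and $u\in\Sigma^\star$ has length at most $n_j$. We take the states and the letters to be initial segments of the natural numbers. Writing $n=n_j$, the number of $j$-candidates is at most
\[
n^2\cdot n^{n^3}\cdot n\cdot2^n\cdot n^{n+1}<2^{n^4}=K_j .
\]
The factors bound the choices for the numbers of states and letters, the transitions, the initial state, the accepting states, and the word.

Run the machine of Proposition~\ref{ppn:space} with $t=2K_j$. Then $\ell>n_j$, so every $j$-candidate is a legitimate input. The {\bf period} of a $j$-candidate is the least $k$ with $1\le k\le t$ for which the machine accepts, if there is one. Since there are fewer than $K_j$ candidates, we may define
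\[
k_j=\text{the least $k\in[K_j,2K_j)$ that is not the period of a $j$-candidate.}
\]
For the rest of the paper, $A=\{k_j:j\ge0\}$.

\begin{lemma}\label{lm:linear}
The language $\{1^k:k\in A\}$ is decidable in linear space.
\end{lemma}

\begin{proof}
Given $1^k$, compute the $n_j$ for as long as $n_j^4\le\log k$. Reject if no $j$ satisfies $K_j\le k<2K_j$. Otherwise compute $k_j$ from its definition and compare it with $k$. The loops over integers and candidates need $O(\log k)$ bits. Each run of the machine of Proposition~\ref{ppn:space} uses space $o(k)$, and this space is reused.
\end{proof}

\begin{proposition}\label{ppn:lower}
Let $f$ be an automatic permutation of a regular set $D$. Suppose that every orbit of $f$ is a cycle with length in $A$, and that for some constant $c$ there are at most $c$ cycles of each length. Then $D$ is finite.
\end{proposition}

\begin{proof}
Let $\M$ be a padded automaton for $f$. Take $j\ge1$ such that $n_j$ is at least the size of $\M$, and let $u\in D$ have length at most $n_j$. The cycle through $u$ has length $k_i$ for some $i$.

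If $i\ge j$, then $(\M,u)$ is an $i$-candidate. By Proposition~\ref{ppn:space} its period is $k_i$, contrary to the choice of $k_i$. Hence $i<j$. It follows that
\[
|\{u\in D:|u|\le n_j\}|\le c\sum_{i<j}k_i\le4cK_{j-1}=4c\sqrt{n_j}
\]
for all large $j$.

An infinite regular language contains a set $xy^\star z$ with $y$ nonempty. The number of its words of length at most $n$ therefore grows at least linearly in $n$. So $D$ is finite.
\end{proof}

\noindent{\bf Theorem \ref{thm:Main}.} {\em There is a strongly minimal, uncountably categorical theory of one permutation whose automatic spectrum is $\{1,2,\ldots,\omega\}$. No infinite substructure of its prime model is automatic.}

\begin{proof}
Take the theory $T_A$. By Proposition~\ref{ppn:theory}, it is strongly minimal and uncountably categorical, and its prime model is $\C_A^0$. By Lemma~\ref{lm:linear} and Theorem~\ref{thm:Cycles}, all of its other countable models are automatic.

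A substructure of $\C_A^0$ is a union of cycles with lengths in $A$, with at most two cycles of each length. By Proposition~\ref{ppn:lower}, it is automatic only if it is finite. In particular, $\C_A^0$ is not automatic.
\end{proof}

The orientation of the cycles is not needed.

\begin{corollary}
There is a strongly minimal theory of undirected graphs of degree two whose automatic spectrum is $\{1,2,\ldots,\omega\}$.
\end{corollary}

\begin{proof}
Form a graph from $\C_A^n$ by joining each $x$ to $f(x)$. The proof of Proposition~\ref{ppn:theory} shows that these graphs are the countable models of a complete strongly minimal theory, and that the graph with $n=0$ is prime. For $n\ge1$ they are automatic, being definable in automatic structures.

Suppose that the prime graph is automatic. On its directed edges, consider the map $(x,y)\mapsto(y,z)$, where $z$ is the neighbour of $y$ other than $x$. This is an automatic permutation of an infinite regular set. Its orbits are four cycles of each length in $A$, contradicting Proposition~\ref{ppn:lower}.
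\end{proof}

\section{Conclusion}

An automatic structure can have a non-automatic prime elementary submodel even when it is strongly minimal and has bounded degree. No assumption from complexity theory is required. The obstruction in our example is that a regular domain must contain many short words. A single infinite orbit can hold all the words that the cycles do not use, but the cycles alone cannot. We do not know whether $\{n,n+1,\ldots,\omega\}$ is an automatic spectrum for any $n\ge2$, or whether the saturated model can be the only automatic model of an uncountably categorical theory that is not countably categorical.

\end{document}
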